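\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Dn}{\mathord{\Downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Meet-Continuity Characterization of RB-Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
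He, Li, Zhou and Zhou have shown that three conditions on a continuous domain $X$ are equivalent: $X$ is an RB-domain; the Scott function space $[X\to L]$ is meet-continuous whenever the dcpo $L$ is; and $[X\to A]$ is meet-continuous whenever $A$ is an algebraic domain. We give a short proof of their theorem. Preservation of meet-continuity follows from one lemma, which lowers a monotone map on a finite poset one point at a time without leaving a given Scott-open set. For the converse, deflations are read off directly from maps into a domain of directed sets. The only result quoted in the proof is the interpolation property of the way-below relation.
\end{abstract}

\begin{keyword}
Meet-continuity \sep Scott function space \sep RB-domain \sep deflation
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

The Scott-continuous maps between two dcpos $X$ and $L$ form a dcpo $[X\to L]$, which serves as the model of a function type in denotational semantics. Good approximation properties of $L$ are easily lost in this construction. It is therefore useful to know which sources $X$ preserve them \cite{AJ,Gierz}.

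For continuity, the RB-domains are the answer. Miao et al.\ \cite{MiaoEtAl} proved that an RB-domain $X$ makes $[X\to L]$ continuous for all domains $L$. Luan and Li \cite{LuanLi2025} obtained the converse for algebraic $X$, and Chen \cite{ChenFunction} obtained it for all domains. Shen et al.\ \cite{ShenEtAl} showed that an FS-domain as source does not guarantee continuity, and Luan and Li \cite{LuanLi2026} showed that this remains so for Lawson-compact targets.

Meet-continuity of dcpos, a weakening of continuity, is due to Kou, Liu and Luo \cite{KouLiuLuo}. They proved that it passes from $L$ to $[X\to L]$ when $L$ has binary meets. The general case was settled by He, Li, Zhou and Zhou \cite[Theorem~5.6]{HLZZ}: a domain $X$ preserves the meet-continuity of all targets exactly when it is an RB-domain, and algebraic targets suffice to test this.

To our knowledge, theirs is the only earlier proof. It starts from a theorem on the meet-continuity of order-compatible relations between two dcpos. Finite sources are handled by an induction on cardinality, in which the function space is presented as such a relation and the hypothesis of that theorem is verified through auxiliary retraction and extension maps. A lifting lemma then gives bifinite sources, and the representation of RB-domains as retracts of bifinite domains gives the general case. For the converse, a top is adjoined to $X$. The hypothesis is carried over to the enlarged source by a theorem on ordinal sums, which again rests on the theorem on relations. The algebraic retraction of \cite{ShenEtAl} and a squaring argument finish the proof.

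We prove the same theorem without the relations, the lifting lemma, bifinite domains, ordinal sums or retractions. The main change is in the statement proved by induction. We fix a finite poset $F$ and a Scott-open set $U\subseteq[F\to L]$, and show that a member of $U$ can be lowered inside $U$ until its value at one given point lies below a member of a given directed set. The induction runs over the points of $F$, and no other function space appears in it. A single deflation then carries the result to an RB-domain. In the converse we leave $X$ unchanged and use meet-continuity once to produce each deflation that is needed.

Several ideas are taken from earlier work. The reduction to finite sources and the overall plan of the converse follow \cite{HLZZ}. Our test domain is the one used there, adapted from \cite{ShenEtAl}, and we describe it by directed sets as Chen \cite{ChenFunction} does. The squaring step is that of \cite[Lemma~5.4]{HLZZ}. All of these steps are proved below.

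Section~\ref{sec:preliminaries} fixes the terminology. Section~\ref{sec:positive} proves that RB-domains preserve meet-continuity, and Section~\ref{sec:test} extracts deflations from the test domain. Section~\ref{sec:necessary} completes the characterization and derives two known consequences from the same arguments.

\section{Preliminaries}\label{sec:preliminaries}

Our terminology follows \cite{AJ,Gierz}. Directed sets are nonempty, and dcpos need not have a least element. We write $\dn S$ and $\up S$ for the lower and upper sets generated by $S$. A subset of a dcpo is \emph{Scott closed} if it is a lower set closed under directed suprema, and the complements of such sets are \emph{Scott open}. Both the order and the directed suprema of $[X\to L]$ are pointwise. If $F$ is a finite poset, then $[F\to L]$ consists of all monotone maps.

The way-below relation is written $\ll$, and $\Dn x=\{a:a\ll x\}$. A \emph{basis} of a dcpo $X$ is a subset $B$ such that each $B\cap\Dn x$ is directed with supremum $x$. A \emph{continuous domain}, or simply a \emph{domain}, is a dcpo $X$ with a basis, and then $X$ itself is a basis. It is \emph{algebraic} if its compact elements form a basis, and \emph{$\omega$-algebraic} if moreover there are only countably many of them. Domains have the \emph{interpolation property}: if $a\ll b$, then $a\ll c\ll b$ for some $c$. It follows that each set $\Up a=\{x:a\ll x\}$ is Scott open.

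\begin{definition}
A dcpo $P$ is \emph{meet-continuous} if, whenever $D\subseteq P$ is directed and $x\leq\bigvee D$, every Scott-open neighbourhood of $x$ meets $\dn x\cap\dn D$.
\end{definition}

A domain is meet-continuous, because $\Dn x\subseteq\dn x\cap\dn D$ in this situation.

\begin{definition}
A \emph{deflation} on a dcpo $X$ is a Scott-continuous self-map that lies below $\id_X$ and takes only finitely many values. A domain $X$ is an \emph{RB-domain} if $\id_X$ is the supremum of a directed family of deflations.
\end{definition}

\begin{lemma}\label{lem:finite-image}
Let $X$, $Y$ and $Z$ be dcpos.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $g:X\to Y$ is Scott-continuous with finite image and $h:g[X]\to Z$ is monotone, then $h\circ g$ is Scott-continuous.
\item If $g$ is a deflation on $X$, then $g(x)\ll x$ for all $x\in X$.
\end{enumerate}
\end{lemma}

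\begin{proof}
Let $D\subseteq X$ be directed. In both cases $g[D]$ is finite and directed, so $g(\bigvee D)=g(d)$ for some $d\in D$. In (a), it follows that $h(g(\bigvee D))$ is the greatest element of $h[g[D]]$. In (b), $x\leq\bigvee D$ gives $g(x)\leq g(d)\leq d$.
\end{proof}

\section{Function spaces with an RB-domain as source}\label{sec:positive}

Meet-continuity of $L$ allows us to lower a single value $u(x)$ of a monotone map. The difficulty is that the values $u(a)$ with $a<x$ may have to be lowered as well. An induction on $x$ takes care of them.

\begin{lemma}\label{lem:lowering}
Let $F$ be a finite poset, $L$ a meet-continuous dcpo, and $U$ a Scott-open subset of $[F\to L]$. Let $x\in F$ and $u\in U$, and let $E\subseteq L$ be directed with $u(x)\leq\bigvee E$. Then there is $v\in U$ such that $v\leq u$ and $v(x)\in\dn E$.
\end{lemma}

The conditions $u(x)\leq\bigvee E$ and $v(x)\in\dn E$ are both inherited by smaller maps. So if the lemma is known at several points of $F$, it can be applied at these points in turn, and the last map obtained satisfies all the conclusions.

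\begin{proof}
By induction on $x$, we may assume that the lemma holds at every $a<x$, for all $u$ and $E$. Put
\[
C=\{t\in\dn u(x):\text{no }w\in U\cap\dn u\text{ satisfies }w(x)\leq t\}.
\]
This is a lower subset of $L$, and $u(x)\notin C$. It suffices to show that $C$ is Scott closed. Indeed, meet-continuity of $L$ then gives some $t\in\dn u(x)\cap\dn E$ outside $C$, hence some $v\in U\cap\dn u$ with $v(x)\leq t$.

Suppose that $T\subseteq C$ is directed and $\bigvee T\notin C$. As $\bigvee T\leq u(x)$, there is $w\in U\cap\dn u$ with $w(x)\leq\bigvee T$. Then $w(a)\leq\bigvee T$ for every $a<x$, so we can apply the induction hypothesis to $w$ and $T$ at these points in turn. After replacing $w$ by the resulting smaller member of $U$, we can choose $t_0\in T$ with $w(a)\leq t_0$ for all $a<x$. For $t\in T\cap\up t_0$, define
\[
w_t(a)=
\begin{cases}
w(a),&a<x,\\
t,&a=x,\\
u(a),&a\nleq x.
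\end{cases}
\]
Then $w_t\leq u$, and $w_t$ is monotone. In fact, for $a<b$, the inequality $w_t(a)\leq w_t(b)$ follows from monotonicity of $w$ if $b<x$, from $w(a)\leq t_0\leq t$ if $b=x$, and from $w_t(a)\leq u(a)\leq u(b)$ if $b\nleq x$.

The maps $w_t$ form a directed family. Its supremum lies above $w$, since $w\leq u$ and $w(x)\leq\bigvee T$. Hence some $w_t$ belongs to $U$. But $w_t\leq u$ and $w_t(x)=t$, which contradicts $t\in C$.
\end{proof}

\begin{theorem}\label{thm:rb}
If $X$ is an RB-domain and $L$ is a meet-continuous dcpo, then $[X\to L]$ is meet-continuous.
\end{theorem}

\begin{proof}
Let $D\subseteq[X\to L]$ be directed, let $f\leq\bigvee D$, and let $W$ be a Scott-open neighbourhood of $f$. As $f$ is a directed supremum of maps $f\circ q$ with $q$ a deflation, we can fix a deflation $q$ with $f\circ q\in W$. Let $F=q[X]$, ordered as a subset of $X$. By Lemma~\ref{lem:finite-image}(a), the assignment $u\mapsto u\circ q$ maps $[F\to L]$ into $[X\to L]$. It preserves directed suprema, which are pointwise. Thus
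\[
U=\{u\in[F\to L]:u\circ q\in W\}
\]
is Scott open, and it contains $f|_F$.

Starting from $f|_F$, apply Lemma~\ref{lem:lowering} at each $x\in F$ in turn, with $E=\{d(x):d\in D\}$. Since $F$ is finite and $D$ is directed, we obtain $v\in U$ and $d\in D$ with $v\leq f|_F$ and $v\leq d|_F$. Then $v\circ q$ belongs to $W$, and
\[
v\circ q\leq f\circ q\leq f,\qquad v\circ q\leq d\circ q\leq d.\qedhere
\]
\end{proof}

\section{A test domain of directed sets}\label{sec:test}

Let $X$ be a domain with a basis $B$, and let $\top$ be a new element placed above all of $X$. We denote by $A_B$ the set of all directed subsets of $B\cup\{\top\}$, ordered by inclusion.

\begin{lemma}\label{lem:algebraic}
The poset $A_B$ is an algebraic domain whose directed suprema are unions. It is $\omega$-algebraic if $B$ is countable.
\end{lemma}

\begin{proof}
A directed union of directed sets is directed. So directed suprema exist and are unions, and the finite members of $A_B$ are compact. Let $S\in A_B$. Any finite subset of $S$ becomes directed when one of its upper bounds in $S$ is added. Hence $S$ is the directed union of the finite members of $A_B$ that it contains. In particular, the compact elements are exactly the finite members, and there are countably many of them if $B$ is countable.
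\end{proof}

\begin{proposition}\label{prop:deflation}
Suppose that $[X\to A_B]$ is meet-continuous. Then $X$ has the following property.
\begin{itemize}
\item[$(\ast)$] For any finitely many pairs $a_i\ll b_i$ in $X$, there is a deflation $q$ on $X$ with $a_i\leq q(b_i)$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $s:X\to A_B$ by $s(x)=B\cap\Dn x$. This map is Scott-continuous, because each $\Up a$ is Scott open. As directed suprema in $[X\to A_B]$ are pointwise unions, the set
\[
W=\{u\in[X\to A_B]:u(b_i)\cap\up a_i\neq\varnothing\text{ for all }i\}
\]
is Scott open. It contains $s$, since $a_i\ll b_i=\bigvee s(b_i)$.

For finite $G\subseteq B$, let $c_G$ be the constant map with value $G\cup\{\top\}$. These maps form a directed family whose supremum is the greatest element of $[X\to A_B]$. By meet-continuity, there are $u\in W$ and a finite $G\subseteq B$ with $u\leq s$ and $u\leq c_G$. Each $u(x)$ is then a directed subset of the finite set $G\cap\Dn x$, so we may put
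\[
q(x)=\max u(x).
\]
The map $u$ has finite image and $\max$ is monotone on that image. Thus $q$ is Scott-continuous by Lemma~\ref{lem:finite-image}(a). Moreover, $q[X]\subseteq G$ and $q\leq\id_X$, so $q$ is a deflation. Finally, $u\in W$ gives $a_i\leq q(b_i)$ for all $i$.
\end{proof}

\begin{remark}
The target used in \cite{HLZZ}, following \cite{ShenEtAl}, is the ideal completion of the poset of finite directed subsets of $B\cup\{\top\}$. Taking the union of an ideal identifies it with $A_B$. The map $s$ and the passage to greatest elements occur in \cite[Section~3.1]{ChenFunction}. Maps below $s$ never involve $\top$, so there is no need to add $\top$ to the source. For continuity of function spaces, the same observation is used in \cite{ChenFunction} and \cite[Section~5]{LuanLi2026}.
\end{remark}

\section{Characterizing RB-domains by meet-continuity}\label{sec:necessary}

It remains to find a directed family among the deflations supplied by $(\ast)$. As in \cite[Lemma~5.4]{HLZZ}, we take their squares, a device familiar from Jung's theory of FS-domains \cite{Jung1990}.

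\begin{lemma}\label{lem:squares}
A domain $X$ with property $(\ast)$ is an RB-domain.
\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of the maps $q^2=q\circ q$, where $q$ is a deflation on $X$. These maps are again deflations. Given finitely many pairs $a_i\ll b_i$, interpolate $a_i\ll c_i\ll b_i$, and use $(\ast)$ to find a deflation $q$ with $a_i\leq q(c_i)$ and $c_i\leq q(b_i)$ for all $i$. Then $a_i\leq q^2(b_i)$. So the deflation in $(\ast)$ can always be chosen in $\mathcal S$. In particular, $\mathcal S$ is nonempty, and its pointwise supremum is $\id_X$ because $X$ is continuous.

To see that $\mathcal S$ is directed, let $p_1$ and $p_2$ be deflations. By Lemma~\ref{lem:finite-image}(b) and the preceding paragraph, there is $r\in\mathcal S$ with $p_j(m)\leq r(m)$ for $j=1,2$ and all $m$ in the finite set $p_j[X]$. Taking $m=p_j(x)$ gives
\[
p_j^2(x)\leq r(p_j(x))\leq r(x)\qquad(x\in X,\ j=1,2).\qedhere
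\]
\end{proof}

We can now prove the theorem of He, Li, Zhou and Zhou \cite[Theorem~5.6]{HLZZ}. It is the equivalence of the first three conditions below.

\begin{theorem}\label{thm:characterization}
Let $X$ be a continuous domain and let $B$ be any basis of $X$. The following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $X$ is an RB-domain.
\item For all meet-continuous dcpos $L$, the dcpo $[X\to L]$ is meet-continuous.
\item For all algebraic domains $A$, the dcpo $[X\to A]$ is meet-continuous.
\item The dcpo $[X\to A_B]$ is meet-continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:rb} gives (i)$\Rightarrow$(ii). Since domains are meet-continuous, (ii) implies (iii), and (iii) implies (iv) by Lemma~\ref{lem:algebraic}. Proposition~\ref{prop:deflation} and Lemma~\ref{lem:squares} give (iv)$\Rightarrow$(i).
\end{proof}

We close with two known consequences. The first is the failure of Theorem~\ref{thm:rb} for FS-domains, established in \cite{HLZZ}.

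\begin{example}
The closed-disk domain $X$ consists of the closed disks in $\mathbb R^2$ and the whole plane, under reverse inclusion. It is an FS-domain \cite{AJ,Lawson2008} and is not an RB-domain \cite{ChenKouLyu}. The plane and the disks with rational centre and positive rational radius form a countable basis $B$. Hence $A_B$ is $\omega$-algebraic, and $[X\to A_B]$ is not meet-continuous.
\end{example}

The second is the corresponding theorem for continuity, whose two directions are due to Miao et al.\ \cite{MiaoEtAl} and Chen \cite{ChenFunction}.

\begin{corollary}
A domain $X$ is an RB-domain if and only if $[X\to L]$ is continuous for every domain $L$.
\end{corollary}

\begin{proof}
If $[X\to A_B]$ is continuous, then it is meet-continuous, and $X$ is an RB-domain by Theorem~\ref{thm:characterization}.

Conversely, let $X$ be an RB-domain, $L$ a domain, and $f\in[X\to L]$. Let $H$ be the set of all $h$ such that $f$ lies in the Scott interior $\Int\up h$. Clearly $H\subseteq\Dn f$. We claim that $H$ meets every Scott-open neighbourhood $W$ of $f$. Choose $q$, $F$ and $U$ as in the proof of Theorem~\ref{thm:rb}, and apply Lemma~\ref{lem:lowering} at each $x\in F$ with $E=\Dn f(x)$. This gives $v\in U$ with $v(x)\ll f(x)$ for all $x\in F$. The set
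\[
\{g\in[X\to L]:v(x)\ll g(x)\text{ for all }x\in F\}
\]
is a Scott-open neighbourhood of $f$, and its members satisfy $v\circ q\leq g\circ q\leq g$. So $v\circ q\in H\cap W$, as claimed.

The claim shows that $H$ is nonempty. Applied to $W=\Int\up h_1\cap\Int\up h_2$ for $h_1,h_2\in H$, it shows that $H$ is directed. It also gives $f\leq\bigvee H$, because $\dn\bigvee H$ is Scott closed. Thus $f$ is the supremum of a directed subset of $\Dn f$, and $[X\to L]$ is continuous.
\end{proof}

\end{document}
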